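\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{\Large\bfseries Kernels of Lawrence representations in positive characteristic, constructed from a graded intersection of two arcs in the punctured disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
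\maketitle

\begin{abstract}
The Lawrence--Krammer representation of the braid group $B_n$ is faithful over the integers, and it has been asked whether it stays faithful modulo a prime $p$. We show that for every $p$ it {\em does not}, as soon as $n\geq \max(8p+4,76)$. The kernel element is an explicit commutator of two half twists, whose arcs have a {\em graded intersection} divisible by $p$. A state sum argument shows that such commutators act trivially on {\em all Lawrence type representations} with a given number of particles, modulo any given integer. We deduce that for $n\geq 30p$, a faithful representation of $B_n$ over a field of characteristic $p$ must have dimension at least $n^{\sqrt{n/(120p)}}$. In characteristic zero, dimension $n(n-1)/2$ is enough.
\end{abstract}

\tableofcontents

\section{Introduction}
Lawrence \cite{Law} defined a sequence of representations $L_{n,m}$ of the braid group $B_n$ over the ring $\Z[x^{\pm1},d^{\pm1}]$, using the homology of the configuration space of $m$ points in the $n$-punctured disc. The first one is the Burau representation. The second one is the Lawrence--Krammer representation, which Bigelow \cite{Big01} and Krammer \cite{Kr} proved to be faithful. Both proofs rule out cancellations by a positivity argument, which is lost after reducing the coefficients modulo a prime.

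The question whether $L_{n,2}$ is faithful modulo $p$ was raised in \cite{MO}. It is the first test for a wider open problem: are braid groups linear over a field of positive characteristic? Button \cite{But} showed that mapping class groups of genus at least three are not, by an argument which does not apply to braid groups. The earlier results modulo primes that we know of concern the case $m=1$. Over the integers, the Burau representation is unfaithful for $n\geq5$ (\cite{Moo}, \cite{LP}, \cite{Big99}), and it has recently been shown to be faithful for $n=4$ \cite{BBB}. For $n=4$ it is unfaithful modulo $2$ and $3$ (\cite{CL1}, \cite{CL2}) and modulo $5$ \cite{GWY}.

We approach the case $m\geq 2$ with a strategy similar in outline to that of Anghel's work \cite{An} on the Jones and Alexander polynomials. One first computes a simple graded intersection, in order to find a coefficient which has to vanish, and passes to the quotient ring where it does. One then proves that this is sufficient, using a state sum over multiplicity free indices and the locality of the braid action. In \cite{An} the coefficient is $(d+1)(dx-1)$ and the outcome is invariance under the Markov moves. Here the coefficients are integers, and the outcome is a relation between braids.

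\subsection{Main result}
The Lawrence representations enter our argument through only one property.

\begin{defn}[Degree]\label{D:degree}
A $B_n$-module has {\em degree at most $m$} if the product $(f_0-1)(f_1-1)\cdots(f_m-1)$ acts by zero whenever the braids $f_0,\dots,f_m$ are supported in pairwise disjoint discs.
\end{defn}

The module $L_{n,m}$ has degree at most $m$, since $m$ points cannot visit $m+1$ disjoint discs. Our results are the following:
\begin{itemize}
\item We give explicit non-trivial braids which act trivially on {\em every module of degree at most $m$} over $\Z/N\Z$.
\item In particular the {\em Lawrence--Krammer representation is not faithful modulo $p$}, for every prime $p$ and all large $n$.
\item Every representation of small dimension has small degree, after a cabling. This gives a {\em superpolynomial lower bound} for the dimension of all faithful representations in characteristic $p$.
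\end{itemize}

\subsection{Description of the braids}
Let us fix $r,k\geq1$. In the disc with $2rk+4$ punctures we consider a chain of $r+2$ layers of arcs, numbered from $0$ to $r+1$. The first and the last layer consist of one arc each, and every other layer consists of $k$ parallel arcs. Two arcs cross once if they belong to consecutive layers, and are disjoint otherwise. Let $g$ and $h$ be the half twists along the first and the last arc, and let $W_l$ be the product of the half twists along the arcs of the layer $l$. We define
\begin{equation}\label{E:beta}
W:=W_r\cdots W_1,\qquad \beta_{r,k}:=[\,h,\ WgW^{-1}\,]\in B_{2rk+4}.
\end{equation}
The precise words are given in Section \ref{S:def}. Looking for kernel elements among commutators of two twists is the method of Moody, Long--Paton and Bigelow (\cite{Moo}, \cite{LP}, \cite{Big99}). What is new here is the chain of layers, which works for all representations of a given degree at once.

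\subsection{Triviality in the quotient ring}
\begin{thm}[A universal kernel element]\label{T:main}
Let $N\geq2$ and $m,k\geq1$ be integers such that
\begin{equation}\label{E:binom}
N \ \text{ divides } \ \binom kj \quad\text{ for all } 1\leq j\leq 2m.
\end{equation}
For $n\geq 4mk+4$, the braid $\beta_{2m,k}\in B_n$ is non-trivial, and it acts trivially on every $(\Z/N\Z)[B_n]$-module of degree at most $m$.
\end{thm}

If $N=p$ is prime, we can take for $k$ any power of $p$ larger than $2m$. For any $N$ we can take $k=N\cdot\mathrm{lcm}(1,\dots,2m)$, because $\binom kj=\frac kj\binom{k-1}{j-1}$.

\subsection{The Lawrence representations modulo an integer}
\begin{thm}[Lawrence representations]\label{T:law}
Let $N,m,k$ satisfy \eqref{E:binom} and let $n\geq4mk+4$. Then the reduction of $L_{n,m}$ modulo $N$ is not faithful. In particular, the Lawrence--Krammer representation of $B_n$ over $\F_p[x^{\pm1},d^{\pm1}]$ is not faithful in the following cases:
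\[
p=2,\ n\geq68;\qquad p=3,\ n\geq76;\qquad p\geq5,\ n\geq 8p+4.
\]
\end{thm}

The variables $x$ and $d$ are kept generic. The same braid lies in the kernel for all the usual versions of the homology, and for local systems of any rank (Proposition \ref{P:law}).

\subsection{The dimension of a faithful representation}
The next result makes no assumption on the origin of the representation.

\begin{thm}[Lower bound in positive characteristic]\label{T:dim}
Let $K$ be a field of characteristic $p>0$ and let $n\geq30p$. If $V$ is a faithful representation of $B_n$ over $K$, then
\[
\dim V\ \geq\ n^{\sqrt{n/(120p)}}.
\]
\end{thm}

For instance, if $C\geq1$ and $n>120pC^2$, then no representation of dimension at most $n^C$ is faithful in characteristic $p$. So the Lawrence--Krammer representation cannot be replaced by any other family of polynomial dimension.

\subsection{Further work}
\ \par
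{\bf Linearity in positive characteristic.} We do not decide whether a given $B_n$ is linear in characteristic $p$. Theorem \ref{T:dim} leaves room for representations of exponential dimension, such as the tensor powers of a module over a quantum group.

{\bf Few strands.} The bounds in Theorem \ref{T:law} grow with $p$, and we do not claim that they are optimal. Our method says nothing about the reductions of $L_{n,2}$ for a fixed $n$ and large $p$.

\subsection*{Structure of the paper}
Section \ref{S:not} collects the formal properties of the degree, and Section \ref{S:def} defines the braids. In Section \ref{S:int} we compute the graded intersection of the two arcs, which shows that $\beta_{r,k}\neq1$ and indicates which quotient to take. In Section \ref{S:state} we expand the action of $W$ as a state sum, and in Section \ref{S:quot} we show that this sum vanishes in the quotient. Sections \ref{S:law} and \ref{S:dim} contain the proofs of Theorems \ref{T:law} and \ref{T:dim}. The last section writes out the kernel element for $p=5$.

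\section{Notations}\label{S:not}
Let $\mathscr D_n$ be a closed disc with $n$ punctures on the real axis, labelled by $1,\dots,n$ from left to right. We identify $B_n$ with its mapping class group, and we see $B_{n'}$ as a subgroup of $B_n$ for $n'\leq n$ in the standard way.

By a {\em disc} in $\mathscr D_n$ we mean a closed disc embedded in the interior, whose boundary avoids the punctures. A braid is {\em supported} in a disc if it has a representative which is the identity outside that disc. Braids supported in disjoint discs commute. Submodules, quotients and changes of coefficients do not increase the degree.

Definition \ref{D:degree} is a version of the vanishing of cross-effects for polynomial functors. For the polynomiality of homological representations in the functorial sense, see \cite{PS}. Our condition amounts to a single relation.

\begin{notation}
For $n\geq2m+2$ and a commutative ring $R$, we set
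\[
\theta_m:=(\sigma_1-1)(\sigma_3-1)\cdots(\sigma_{2m+1}-1),\qquad \A_{n,m}(R):=R[B_n]/(\theta_m),
\]
where $(\theta_m)$ is the two-sided ideal generated by $\theta_m$.
\end{notation}

\begin{lem}\label{L:ideal}
If $f_0,\dots,f_m$ are supported in pairwise disjoint discs, then $\prod_i(f_i-1)\in(\theta_m)$. Hence a module has degree at most $m$ if and only if $\theta_m$ acts on it by zero.
\end{lem}
\begin{proof}
Let $G_i$ be the group of braids supported in the disc of $f_i$. If this disc contains fewer than two punctures, then $f_i=1$ and the product is zero. Otherwise $G_i$ is normally generated by a half twist $s_i$ along an arc in the disc. So $f_i-1$ belongs to the two-sided ideal of $R[G_i]$ generated by $s_i-1$.

The groups $G_i$ commute with each other. It follows that $\prod_i(f_i-1)$ belongs to the two-sided ideal of $R[B_n]$ generated by $\prod_i(s_i-1)$. The arcs of $s_0,\dots,s_m$ are disjoint, so one braid conjugates these half twists to $\sigma_1,\sigma_3,\dots,\sigma_{2m+1}$. Therefore $\prod_i(s_i-1)$ is conjugate to $\theta_m$.
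\end{proof}

\begin{lem}\label{L:conj}
The action of $B_n$ on $\A_{n,m}(R)$ by conjugation has degree at most $2m$.
\end{lem}
\begin{proof}
Let $f_0,\dots,f_{2m}$ be supported in pairwise disjoint discs. Denote by $P_i$ the left multiplication by $f_i$ and by $Q_i$ the right multiplication by $f_i^{-1}$. All these operators commute, and
\[
P_iQ_i-1=(P_i-1)Q_i+(Q_i-1).
\]
We expand the product of these $2m+1$ expressions. Each term contains $m+1$ factors $P_i-1$ or $m+1$ factors $Q_i-1$, with distinct indices. By Lemma \ref{L:ideal}, each term is zero.
\end{proof}

\begin{notation}[Band generators]
For $i<j$ we use the braids of Birman, Ko and Lee \cite{BKL}:
\[
a_{i,j}:=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}.
\]
The braid $a_{i,j}$ is the half twist along a semicircle joining the punctures $i$ and $j$, where all the semicircles lie on the same side of the real axis. It is supported in an arbitrarily thin disc around this semicircle.
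\end{notation}

For $j\geq i+2$ we have
\begin{equation}\label{E:band}
\sigma_{j-1}^{-1}\,a_{i,j}\,\sigma_{j-1}=a_{i,j-1},\qquad \sigma_i\,a_{i,j}\,\sigma_i^{-1}=a_{i+1,j}.
\end{equation}
The first relation is immediate. The second one follows from $\sigma_i(\sigma_{i+1}\sigma_i\sigma_{i+1}^{-1})\sigma_i^{-1}=\sigma_{i+1}$, since $\sigma_i$ commutes with $\sigma_{j-1}\cdots\sigma_{i+2}$.

\section{Definition of the braids}\label{S:def}
Let us fix $r,k\geq1$ and $n\geq2rk+4$. We divide the first $2rk+4$ punctures into consecutive blocks, which appear from left to right in the order
\begin{equation}\label{E:blocks}
I_0,\ \ I_1,\ J_0,\ \ I_2,\ J_1,\ \ \dots,\ \ I_{r+1},\ J_r,\ \ J_{r+1}.
\end{equation}
The blocks $I_0,J_0,I_{r+1},J_{r+1}$ have one puncture each, and all the others have $k$ punctures. Thus
\begin{equation}\label{E:order}
I_l<I_{l+1}<J_l<J_{l+1}\qquad\text{and}\qquad J_l<I_{l'}\ \text{ for } l'\geq l+2 .
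\end{equation}

\begin{defn}[Layers]
Let $w_{l,i}$ be the band generator which joins the $i$-th puncture of $I_l$, counted from the left, to the $i$-th puncture of $J_l$, counted from the right. We set
\[
g:=w_{0,1},\qquad h:=w_{r+1,1},\qquad W_l:=w_{l,1}\cdots w_{l,k}\quad(1\leq l\leq r),
\]
and we define $W$ and $\beta_{r,k}$ by \eqref{E:beta}.
\end{defn}

\begin{defn}[Symmetries of a layer]
For $1\leq l\leq r$ we choose thin discs around the two real segments spanned by $I_l$ and by $J_l$. We call them the {\em end discs} of the layer $l$. Let $H_l\cong B_k\times B_k$ be the group generated by the braids supported in one of these two discs.
\end{defn}

The $2r$ end discs are pairwise disjoint, so the groups $H_l$ commute with each other.

\begin{lem}[Locality and symmetry]\label{L:layers}
\begin{enumerate}
\item[(i)] Two distinct braids $w_{l,i}$ and $w_{l',i'}$ have disjoint semicircles if $|l-l'|\neq1$. In particular, they commute.
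\item[(ii)] If $l'\neq l$, then the semicircle of $w_{l',i}$ is disjoint from the end discs of the layer $l$. In particular, $w_{l',i}$ commutes with $H_l$.
\item[(iii)] Let $1\leq l\leq r$ and $T=\{i_1<\dots<i_j\}\subseteq\{1,\dots,k\}$. There is $c_{l,T}\in H_l$ such that
\[
c_{l,T}\ w_{l,e}\ c_{l,T}^{-1}=w_{l,i_e}\qquad\text{for } 1\leq e\leq j .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The semicircles of one layer are nested, and the other case of (i) follows from \eqref{E:order}. Part (ii) holds because a semicircle meets the real axis only at its endpoints.

For (iii), let $i<k$ and write $w_{l,i}=a_{s,t}$, so that $w_{l,i+1}=a_{s+1,t-1}$. By \eqref{E:band}, the braid $\sigma_s\sigma_{t-1}^{-1}\in H_l$ conjugates $w_{l,i}$ to $w_{l,i+1}$. It commutes with $w_{l,i'}$ for $i'\notin\{i,i+1\}$. Using these braids we move the index $j$ up to $i_j$, then the index $j-1$ up to $i_{j-1}$, and so on. At each step the index $i+1$ is unoccupied, so the other indices in use are not affected.
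\end{proof}

\section{The graded intersection of the two arcs}\label{S:int}
We first look at the case of one particle, where everything can be computed directly. Consider the unreduced Burau representation over $\Z[x^{\pm1}]$, with basis $e_1,\dots,e_n$:
\[
\sigma_i e_i=(1-x)e_i+e_{i+1},\qquad \sigma_ie_{i+1}=xe_i,\qquad \sigma_ie_j=e_j\ \ (j\neq i,i+1).
\]
The band generator $a_{i,j}$ acts by $v\mapsto v+\varphi_{i,j}(v)\,u_{i,j}$, where
\begin{equation}\label{E:u}
u_{i,j}=-xe_i+(1-x)(e_{i+1}+\dots+e_{j-1})+e_j,\qquad \varphi_{i,j}=e_i^*-e_j^* .
\end{equation}
This is clear for $j=i+1$. The general case follows by induction, since $\sigma_ju_{i,j}=u_{i,j+1}$ and $\varphi_{i,j+1}\circ\sigma_j=\varphi_{i,j}$.

The element $\varphi_{i',j'}(u_{i,j})$ is the algebraic form of the graded intersection of the two semicircles. By \eqref{E:u}, it is $0$ if they are disjoint, and it is $1-x$ if $i<i'<j<j'$. Let us denote by $u_g$ and $u_h$ the vectors associated to $g$ and $h$, and by $\varphi_h$ the linear form associated to $h$.

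\begin{prop}[Graded intersection]\label{P:int}
We have
\begin{equation}\label{E:int}
\varphi_h(Wu_g)=k^r(1-x)^{r+1}.
\end{equation}
Moreover, the braid $\beta_{r,k}$ is non-trivial.
\end{prop}
\begin{proof}
Let $U_l$ be the sum of the $k$ vectors \eqref{E:u} associated to the layer $l$. We claim that for $0\leq l\leq r$:
\begin{equation}\label{E:ind}
W_l\cdots W_1u_g=u_g+\sum_{e=1}^{l}k^{e-1}(1-x)^e\,U_e .
\end{equation}
Suppose that this holds for some $l$, and let $\varphi$ be the linear form of an arc from the layer $l+1$. By \eqref{E:order}, only the layer $l$ contributes to the value of $\varphi$ on \eqref{E:ind}, and this value is $k^l(1-x)^{l+1}$. If $l<r$, the arcs of the layer $l+1$ are pairwise disjoint, so $W_{l+1}$ adds $k^l(1-x)^{l+1}U_{l+1}$ to the vector. This proves \eqref{E:ind} by induction, and for $l=r$ we obtain \eqref{E:int}.

If $h$ commuted with $WgW^{-1}$, it would preserve the image of $WgW^{-1}-1$, which is the line spanned by $Wu_g$. However,
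\[
h\,Wu_g=Wu_g+k^r(1-x)^{r+1}u_h .
\]
The coordinate corresponding to the puncture in $J_{r+1}$ is $0$ for $Wu_g$ and $1$ for $u_h$. So $hWu_g$ does not belong to this line, and $\beta_{r,k}\neq1$.
\end{proof}

The same argument shows that $\beta_{r,k}$ can act trivially in the Burau representation over $R[x^{\pm1}]$, for a domain $R$, only if $k=0$ in $R$. So we have to quotient by an integer. In the next two sections we prove that the divisibilities \eqref{E:binom} are sufficient for $m$ particles.

\section{Description of the action in terms of state sums}\label{S:state}
In this section $M$ is any $B_n$-module.

\begin{defn}
A vector $v\in M$ is {\em admissible} if it is fixed by the groups $H_1,\dots,H_r$ and by all the braids $w_{l,i}$ with $2\leq l\leq r+1$.
\end{defn}

\begin{lem}[Every layer is needed]\label{L:all}
For an admissible vector $v$ we have
\[
(h-1)\,Wv=(h-1)(W_r-1)\cdots(W_1-1)\,v .
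\]
\end{lem}
\begin{proof}
We expand the right hand side. Apart from $(h-1)Wv$, each term omits some factor $W_{l_0}$. Up to sign, such a term is $(h-1)YZv$, where $Y$ is a product of some $W_l$ with $l>l_0$ and $Z$ is a product of some $W_l$ with $l<l_0$. By Lemma \ref{L:layers}(i), $Z$ commutes with $Y$ and with $h$. Both $Y$ and $h$ fix $v$. Hence $(h-1)YZv=Z(h-1)Yv=0$.
\end{proof}

A {\em state} of the layer $l$ is a non-empty subset $T\subseteq\{1,\dots,k\}$, or equivalently a non-zero multiplicity free index. We associate to it the element
\[
X_{l,T}:=\prod_{i\in T}(w_{l,i}-1),\qquad\text{so that}\qquad W_l-1=\sum_{T}X_{l,T}.
\]
We will group the states according to their size.

\begin{notation}
Let $[j]=\{1,\dots,j\}$. For $1\leq j\leq k$ and $\bar j=(j_1,\dots,j_r)\in[k]^r$, we set
\[
S_{l,j}:=\sum_{|T|=j}c_{l,T}\ \in\Z[H_l],\qquad v_{\bar j}:=X_{r,[j_r]}\cdots X_{1,[j_1]}\,v .
\]
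\end{notation}

\begin{prop}[State sum]\label{P:state}
For an admissible vector $v$ we have
\begin{equation}\label{E:state}
(h-1)\,Wv=\sum_{\bar j\in[k]^r}(h-1)\,S_{r,j_r}\cdots S_{1,j_1}\,v_{\bar j}.
\end{equation}
\end{prop}
\begin{proof}
Let $T_1,\dots,T_r$ be states of sizes $j_1,\dots,j_r$. By Lemma \ref{L:layers}(iii),
\[
X_{l,T_l}=c_{l,T_l}\,X_{l,[j_l]}\,c_{l,T_l}^{-1}.
\]
By Lemma \ref{L:layers}(ii), the braid $c_{l,T_l}$ commutes with all the factors coming from the other layers. It also fixes $v$. We move all the braids $c_{l,T_l}$ to the left and their inverses to the right, and obtain
\[
X_{r,T_r}\cdots X_{1,T_1}\,v=c_{r,T_r}\cdots c_{1,T_1}\,v_{\bar j}.
\]
It remains to sum over all the states and to apply Lemma \ref{L:all}.
\end{proof}

\section{Commutation in the quotient ring}\label{S:quot}
This section proves Theorem \ref{T:main}. We show that each term of the state sum is zero, and we separate the terms into two kinds.
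\begin{itemize}
\item If some layer has a large state, the term vanishes because of the arcs of that layer.
\item If all the states are small, the term vanishes in the quotient because of the end discs.
\end{itemize}

\begin{prop}\label{P:van}
Let $M$ be a $(\Z/N\Z)[B_n]$-module of degree at most $r$. Suppose that $N$ divides $\binom kj$ for $1\leq j\leq r$. Then $h$ fixes $Wv$ for every admissible vector $v\in M$.
\end{prop}
\begin{proof}
Let us fix the index $\bar j$ of a term in \eqref{E:state}.

{\bf Large states.} Suppose that $j_l>r$ for some $l$. Then $X_{l,[j_l]}$ is a product of at least $r+1$ factors $w_{l,i}-1$, and these braids are supported in pairwise disjoint discs. So it acts by zero on $M$, and $v_{\bar j}=0$.

{\bf Small states.} Suppose that $j_l\leq r$ for all $l$. The sum $S_{l,j_l}$ has $\binom k{j_l}$ terms, and this number is zero in $\Z/N\Z$. So, as operators on $M$:
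\[
S_{l,j_l}=\sum_{|T|=j_l}(c_{l,T}-1).
\]
Each $c\in H_l$ is a product $c'c''$ of two braids supported in the two end discs of the layer $l$, and
\[
c-1=c'(c''-1)+(c'-1).
\]
Therefore $S_{l,j_l}$ acts as a sum of elements $y_l(f_l-1)$, where $y_l\in H_l$ and $f_l\in H_l$ is supported in one end disc of the layer $l$. The groups $H_l$ commute with each other and with $h$. It follows that $(h-1)S_{r,j_r}\cdots S_{1,j_1}$ acts as a sum of elements of the form
\[
y_r\cdots y_1\,(h-1)(f_r-1)\cdots(f_1-1).
\]
By Lemma \ref{L:layers}(ii), the $r+1$ braids $h,f_r,\dots,f_1$ are supported in pairwise disjoint discs. So each of these elements acts by zero.

In both cases the term vanishes, and Proposition \ref{P:state} gives $(h-1)Wv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We take $r=2m$, so that $2rk+4=4mk+4\leq n$. The braid $\beta_{2m,k}$ is non-trivial by Proposition \ref{P:int}.

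Let $M$ be the algebra $\A_{n,m}(\Z/N\Z)$, with $B_n$ acting by conjugation. By Lemma \ref{L:conj} it has degree at most $r$. Let $v\in M$ be the class of $g$. By Lemma \ref{L:layers}(i) and (ii), the braid $g$ commutes with $H_1,\dots,H_r$ and with all $w_{l,i}$ for $l\geq2$. So $v$ is admissible.

Proposition \ref{P:van} now says that $h$ commutes with $WgW^{-1}$ in this algebra, that is:
\[
\beta_{2m,k}=1\qquad\text{in }\ \A_{n,m}(\Z/N\Z).
\]
Every $(\Z/N\Z)[B_n]$-module of degree at most $m$ is a module over this algebra, which concludes the proof.
\end{proof}

\section{The degree of the Lawrence representations}\label{S:law}
Let $C_{n,m}$ be the unordered configuration space of $m$ points in $\mathscr D_n$, with a base point ${\bf d}$ whose components lie on the boundary. Let $\mathscr L$ be a local system of modules over a commutative ring. We assume that its monodromy is invariant under braids: for every $f\in B_n$, the loops $\gamma$ and $f_*\gamma$ act in the same way on the fibre over ${\bf d}$.

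A homeomorphism representing a braid then has a unique lift to $\mathscr L$ which is the identity over ${\bf d}$. These lifts define an action of $B_n$ on the homology with coefficients in $\mathscr L$. We allow ordinary or Borel--Moore homology, either absolute or relative to a subspace preserved by all homeomorphisms which fix the boundary.

The Lawrence representation $L_{n,m}$ comes from the rank one local system where $x$ counts the winding around the punctures and $d$ counts the exchanges of particles. The Krammer matrices are those of the action on the Borel--Moore homology for $m=2$, up to the choice of variables, over any domain \cite[Section 3.1]{Big04}. The local systems of higher rank from \cite{Big04}, built from an arbitrary representation of $B_m$, also satisfy our assumption.

\begin{prop}\label{P:law}
All these $B_n$-modules have degree at most $m$.
\end{prop}
\begin{proof}
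Let $f_0,\dots,f_m$ be homeomorphisms supported in pairwise disjoint discs $D_0,\dots,D_m$. Let $\mathscr U_i\subseteq C_{n,m}$ be the open set of configurations with no point in $D_i$. A configuration has only $m$ points, so the sets $\mathscr U_0,\dots,\mathscr U_m$ cover $C_{n,m}$.

The set $\mathscr U_i$ is connected, it contains ${\bf d}$, and $f_i$ is the identity on it. Hence the lift of $f_i$ is the identity over all of $\mathscr U_i$. The maps $f_i$ commute, and by uniqueness so do their lifts.

After subdivision, any homology class is represented by a chain in which every simplex lies in some $\mathscr U_i$. In the Borel--Moore case this chain is locally finite. A simplex in $\mathscr U_i$ is annihilated by $f_i-1$, and so by the product $(f_0-1)\cdots(f_m-1)$. Thus the product annihilates the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:law}]
By Proposition \ref{P:law}, the reduction of $L_{n,m}$ modulo $N$ has degree at most $m$. By Theorem \ref{T:main}, its kernel contains $\beta_{2m,k}\neq1$. For $m=2$ and $N=p$, the bound is $n\geq8k+4$, where $k$ is a power of $p$ larger than $4$. We take $k=8$ for $p=2$, $k=9$ for $p=3$, and $k=p$ otherwise.
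\end{proof}

\begin{rmk}
The conclusion passes to all subquotients and specialisations, for example to the multiplicity free sub-representations of \cite{An} reduced modulo $N$. It also does not depend on the integral form, because the relation $\theta_m=0$ holds on every invariant lattice in the representation over the field of fractions.
\end{rmk}

We can now say exactly over which rings the relation $\theta_m=0$ is compatible with faithfulness.

\begin{coro}\label{C:char}
Let $m\geq2$ and let $R$ be a non-zero commutative ring. The map $B_n\to\A_{n,m}(R)$ is injective for all $n\geq2m+2$ if and only if $R$ has characteristic zero.
\end{coro}
\begin{proof}
In positive characteristic we apply Theorem \ref{T:main}. If $\Z\subseteq R$, the Krammer matrices give a representation over $R[x^{\pm1},d^{\pm1}]$, which is faithful by \cite{Big01}, \cite{Kr}. It has degree at most $2$, so it factors through $\A_{n,m}(R)$.
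\end{proof}

\section{Faithful representations in positive characteristic}\label{S:dim}
In this section we prove Theorem \ref{T:dim}. An arbitrary representation need not have small degree, even in dimension one, where $\sigma_i$ can act by any non-zero scalar. We deal with this by moving into commutator subgroups.

\subsection{A cabling with zero exponent sum}
We use a twisted cabling map, of the kind which appears in \cite{CKM}. Let us divide the strands of $B_{3n'}$ into $n'$ consecutive triples. Let $\tilde\sigma_i$ be the positive crossing of the triples $i$ and $i+1$, which has exponent sum $9$, and let $t_i:=\sigma_{3i-2}^{-9}$.

\begin{lem}\label{L:cable}
The assignment $\iota(\sigma_i)=\tilde\sigma_it_i$ defines an injective homomorphism $\iota:B_{n'}\to B_{3n'}$. The braid $\iota(\sigma_{2i-1})$ belongs to the commutator subgroup of the braid group on the strands $6i-5,\dots,6i$.
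\end{lem}
\begin{proof}
The braids $\tilde\sigma_i$ satisfy the braid relations, and the braids $t_i$ commute. Conjugation by $\tilde\sigma_i$ exchanges $t_i$ with $t_{i+1}$ and fixes the other $t_j$. So the commutation relations are preserved, and both sides of the braid relation for $\sigma_i,\sigma_{i+1}$ are sent to
\[
\tilde\sigma_i\tilde\sigma_{i+1}\tilde\sigma_i\ t_i^2\,t_{i+1}.
\]
If we delete the first two strands of each triple from $\iota(\beta)$, we recover $\beta$. So $\iota$ is injective. Finally, $\iota(\sigma_{2i-1})$ involves only the six given strands, and its exponent sum is zero.
\end{proof}

\subsection{Small dimension forces small degree}
Let $s=\lfloor n/6\rfloor$. For $1\leq i\leq s$, let $G_i\subset B_n$ be the commutator subgroup of the braid group on the strands $6i-5,\dots,6i$. These groups commute. They are perfect, since the commutator subgroup of a braid group on at least five strands is perfect \cite{GL}. The next lemma is a counting argument of a standard kind.

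\begin{lem}\label{L:count}
Let $V$ be a finite dimensional representation of $B_n$ over a field $K$, and let $m+1\leq s$. Suppose that $(f_1-1)\cdots(f_{m+1}-1)$ does not act by zero, for some $f_i\in G_i$. Then
\[
\dim V\ \geq\ \min\Big\{2^{m+1}\binom s{m+1},\ 2^s\Big\}.
\]
\end{lem}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $G=G_1\times\dots\times G_s$, and let $\mathfrak a_i$ be the augmentation ideal of $K[G_i]$. Since $G_i$ is perfect, $\mathfrak a_i/\mathfrak a_i^2\cong K\otimes H_1(G_i)=0$. So the two-sided ideal
\[
\mathfrak a:=\mathfrak a_1\cdots\mathfrak a_{m+1}K[G]
\]
satisfies $\mathfrak a^2=\mathfrak a$. By hypothesis $\mathfrak aV\neq0$. If $\mathfrak a$ annihilated every composition factor of the $G$-module $V$, then a power of $\mathfrak a$ would annihilate $V$. Hence there is a composition factor $E$ with $\mathfrak aE\neq0$.

We call the set of indices $i$ such that $G_i$ acts non-trivially on a module its {\em support}. The support of $E$ has $j\geq m+1$ elements. The module $E$ is a tensor product of simple $G_i$-modules, and a perfect group has no non-trivial one dimensional representation. Therefore $\dim E\geq2^j$.

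The braids which cross two neighbouring groups of six strands normalise $G$, and they generate all the permutations of its factors. They act on $V$, so twisting by them permutes the composition factors. Thus every subset with $j$ elements is the support of a composition factor of dimension $\dim E$, and
\[
\dim V\geq 2^j\binom sj .
\]
The sequence $2^j\binom sj$ is log-concave, so its minimum for $m+1\leq j\leq s$ is attained at one of the two ends.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{T:dim}]
We may assume that $V$ is finite dimensional. Let $m=\lfloor\sqrt{n/(30p)}\rfloor\geq1$, and let $k$ be the smallest power of $p$ larger than $2m$, so that $k\leq2mp$. For $n'=4mk+4$ we have
\[
3n'\leq24pm^2+12\leq30pm^2\leq n .
\]
By Lemma \ref{L:cable}, $V$ is a faithful representation of $B_{n'}$ through $\iota$. By Theorem \ref{T:main}, it does not have degree at most $m$. By Lemma \ref{L:ideal}, the element
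\[
\iota(\theta_m)=(\iota(\sigma_1)-1)(\iota(\sigma_3)-1)\cdots(\iota(\sigma_{2m+1})-1)
\]
does not act by zero. Since $\iota(\sigma_{2i-1})\in G_i$, we can apply Lemma \ref{L:count}.

It remains to estimate the two quantities from that lemma. We have $n\geq60$, so $s\geq n/7$. Also $m+1\leq2m\leq2\sqrt{n/60}$. Hence $2s/(m+1)\geq\sqrt{60n}/7>\sqrt n$, and
\[
2^{m+1}\binom s{m+1}\ \geq\ \Big(\frac{2s}{m+1}\Big)^{m+1}\ \geq\ n^{(m+1)/2}\ \geq\ n^{\sqrt{n/(120p)}}.
\]
For the second quantity we use $p\geq2$ and $\log_2n\leq2\sqrt n$:
\[
n^{\sqrt{n/(120p)}}\ \leq\ 2^{2n/\sqrt{240}}\ \leq\ 2^{n/7}\ \leq\ 2^s .
\]
This concludes the proof.
\end{proof}

\section{Example of computation}
\subsection{The Lawrence--Krammer representation modulo five}
We take $m=2$, $r=4$ and $k=5$, so $n=44$. The coefficients which have to vanish are
\[
\binom51=5,\qquad\binom52=10,\qquad\binom53=10,\qquad\binom54=5 .
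\]
The blocks \eqref{E:blocks} are the following:
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$l$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\hline\hline
$I_l$ & $1$ & $2,\dots,6$ & $8,\dots,12$ & $18,\dots,22$ & $28,\dots,32$ & $38$\\
\hline
$J_l$ & $7$ & $13,\dots,17$ & $23,\dots,27$ & $33,\dots,37$ & $39,\dots,43$ & $44$\\
\hline
\end{tabular}}
\end{center}
This gives the braids
\[
W=\prod_{i=0}^4a_{28+i,\,43-i}\cdot\prod_{i=0}^4a_{18+i,\,37-i}\cdot\prod_{i=0}^4a_{8+i,\,27-i}\cdot\prod_{i=0}^4a_{2+i,\,17-i},
\]
\[
\beta_{4,5}=[\,a_{38,44},\ W\,a_{1,7}\,W^{-1}\,]\in B_{44}.
\]
By Proposition \ref{P:int}, the graded intersection of the two arcs is $5^4(1-x)^5$, so $\beta_{4,5}\neq1$. Its Lawrence--Krammer matrix, of size $946\times946$, is therefore different from the identity over $\Z[x^{\pm1},d^{\pm1}]$. By Theorem \ref{T:main} and Proposition \ref{P:law}, it is congruent to the identity modulo $5$.

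\begin{thebibliography}{99}
\bibitem{An} C. Anghel, {\em A globalisation of Jones and Alexander polynomials constructed from a graded intersection of two Lagrangians in a configuration space}, arXiv:2205.07842 (2022).
\bibitem{BBB} V. Bharathram, J. S. Birman, T. E. Brendle, {\em The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283 (2026).
\bibitem{Big99} S. Bigelow, {\em The Burau representation is not faithful for $n=5$}, Geom. Topol. 3, 397--404 (1999).
\bibitem{Big01} S. Bigelow, {\em Braid groups are linear}, J. Amer. Math. Soc. 14, 471--486 (2001).
\bibitem{Big04} S. Bigelow, {\em Homological representations of the Iwahori--Hecke algebra}, Geom. Topol. Monogr. 7, 493--507 (2004).
\bibitem{BKL} J. Birman, K. H. Ko, S. J. Lee, {\em A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139, 322--353 (1998).
\bibitem{But} J. O. Button, {\em Aspects of non positive curvature for linear groups with no infinite order unipotents}, Groups Geom. Dyn. 13, 277--292 (2019).
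\bibitem{CKM} L. Chen, K. Kordek, D. Margalit, {\em Homomorphisms between braid groups}, arXiv:1910.00712 (2019).
\bibitem{CL1} D. Cooper, D. D. Long, {\em A presentation for the image of $\mathrm{Burau}(4)\otimes\Z_2$}, Invent. Math. 127, 535--570 (1997).
\bibitem{CL2} D. Cooper, D. D. Long, {\em On the Burau representation modulo a small prime}, Geom. Topol. Monogr. 1, 127--138 (1998).
\bibitem{GWY} J. Gibson, G. Williamson, O. Yacobi, {\em 4-strand Burau is unfaithful modulo 5}, arXiv:2310.02403 (2023).
\bibitem{GL} E. A. Gorin, V. Ya. Lin, {\em Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Math. USSR-Sb. 7, 569--596 (1969).
\bibitem{Kr} D. Krammer, {\em Braid groups are linear}, Ann. of Math. (2) 155, 131--156 (2002).
\bibitem{Law} R. J. Lawrence, {\em Homological representations of the Hecke algebra}, Comm. Math. Phys. 135, 141--191 (1990).
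\bibitem{LP} D. D. Long, M. Paton, {\em The Burau representation is not faithful for $n\geq6$}, Topology 32, 439--447 (1993).
\bibitem{MO} {\em Is the Lawrence--Krammer representation faithful, reduced modulo $p$?}, question on MathOverflow (title quoted from memory).
\bibitem{Moo} J. A. Moody, {\em The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. 25, 379--384 (1991).
\bibitem{PS} M. Palmer, A. Souli\'e, {\em Polynomiality of surface braid and mapping class group representations}, arXiv:2302.08827 (2023).
\end{thebibliography}
\end{document}
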